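# The semiclassical limit of the time dependent Hartree-Fock equation. An elementary proof of the expansion of the Weyl symbol.

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

The time dependent Hartree-Fock equation (TDHF) governs the one-particle density operator of a large quantum system in the mean field regime (see [Sp], [BGGM]). Its classical counterpart is the Vlasov equation. Amour, Khodja and Nourrigat [AKN] proved that, if the Weyl symbol of the initial data is integrable together with all its derivatives, uniformly in the semiclassical parameter $h$, then so is the symbol of the solution. They also expanded this symbol to every order in $h$, with remainders estimated in $L^1$ and in trace norm. Our purpose is to give a short proof of both results, under the same hypotheses.

Let $\mathcal L^1$ and $\mathcal L^2$ be the spaces of trace class and Hilbert-Schmidt operators on $L^2(\mathbb R^n)$. We write $X=(x,\xi)\in\mathbb R^{2n}$ and
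$$E=W^{\infty,1}(\mathbb R^{2n}),\qquad \|u\|_m=\sum_{|\beta|\le m}\|\partial^\beta u\|_{L^1},\qquad B=W^{\infty,\infty}(\mathbb R^n).$$
The external potential $V$ and the interaction $W$ are real functions in $B$. As in [AKN], the equation (TDHF) has no exchange term and reads
$$ih\,\partial_t\rho_h=-h^2[\Delta,\rho_h]+[V_h(t),\rho_h],\qquad V_h(x,t)=V(x)+\operatorname{Tr}\big(W_x\,\rho_h(t)\big),\tag{1.1}$$
where $W_x$ is the multiplication by $W(x-\cdot)$. Here $i[\Delta,\cdot]$ is the generator of the group $A\mapsto e^{it\Delta}Ae^{-it\Delta}$ on $\mathcal L^1$, with domain $\mathcal D$. A *classical solution* is a solution in $C^1(\mathbb R,\mathcal L^1)\cap C(\mathbb R,\mathcal D)$ (see [BdPF1], [BdPF2]).

We normalize the Weyl quantization by $Q_h(u)=(2\pi h)^nOp_h^{weyl}(u)$. Thus $Q_h(u)$ has the kernel
$$K(x_1,x_2)=\int_{\mathbb R^n}u\Big(\frac{x_1+x_2}2,\xi\Big)e^{i(x_1-x_2)\cdot\xi/h}\,d\xi .\tag{1.2}$$

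**Theorem 1.1.** *Let $\rho_h(t)=Q_h(u_h(t))$, $0<h\le1$, be classical solutions of (1.1), with $\rho_h(0)$ self-adjoint, nonnegative and of trace $1$. Suppose that the functions $F_h=u_h(0)$ form a bounded subset of $E$. Then $u_h\in C(\mathbb R,E)$, and for all $m$ and $T$ there is a constant $C$, independent of $h$, such that*
$$\|u_h(t)\|_m\le C\,\|F_h\|_{m+3n+1},\qquad |t|\le T.\tag{1.3}$$

The interval $(0,1]$ may be replaced throughout by any bounded set of positive values of $h$.

To describe the expansion, we set
$$D=\partial_t+2\xi\cdot\nabla_x,\qquad (W*u)(x)=\int_{\mathbb R^{2n}}W(x-x')\,u(x',\xi)\,dx'd\xi,$$
and, for $\Phi\in B$,
$$L_k(\Phi)=\Big(\frac i2\Big)^k\sum_{|\alpha|=k+1}\frac{\partial^\alpha\Phi(x)}{\alpha!}\,\partial_\xi^\alpha\quad(k\text{ even}),\qquad L_k(\Phi)=0\quad(k\text{ odd}).$$
The coefficients $u_j$ are determined by
$$Du_j=\sum_{k+\ell+r=j}L_k(\Phi_\ell)\,u_r,\qquad \Phi_0=V+W*u_0,\qquad \Phi_\ell=W*u_\ell\quad(\ell\ge1),\tag{1.4}$$
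$$u_0(0)=F_h,\qquad u_j(0)=0\quad(j\ge1).\tag{1.5}$$
They depend on $h$ only through $F_h$. For $j=0$, (1.4) is the Vlasov equation $Du_0=\nabla\Phi_0\cdot\nabla_\xi u_0$.

**Theorem 1.2.** *Under the hypotheses of Theorem 1.1, the system (1.4), (1.5) has a unique solution consisting of real functions $u_j\in C(\mathbb R,E)$. Each $u_j(t)$ is bounded in $E$ for $h\in(0,1]$ and $t$ in a compact set, and $u_j=0$ for odd $j$. If $F^{(N)}=\sum_{j<N}h^ju_j$, then for all $N\ge1$, $m$ and $T$ there is a constant $C$ such that*
$$\|u_h(t)-F^{(N)}(t)\|_m+\big\|\rho_h(t)-Q_h\big(F^{(N)}(t)\big)\big\|_{\mathcal L^1}\le C\,h^N,\qquad |t|\le T,\quad 0<h\le1.\tag{1.6}$$

The estimate (1.6) controls all the derivatives of the remainder, whereas [AKN] states the case $m=0$. There are two other differences with Theorem 1.2 in the arXiv version of [AKN].

- There the trace norm error is $O(h^{N+1})$ for a sum over $j<N$, whose coefficients may depend on $h$. This form follows from ours. Take $u_0'=u_0$ and $u_j'=hu_{j+1}$ for $j\ge1$. Since $u_1=0$, we have $\sum_{j<N}h^ju_j'=F^{(N+1)}$, and both errors are $O(h^{N+1})$.
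- There the coefficients are said to be $C^\infty$ in $t$ with values in $E$. This is false under the stated hypotheses, already for $u_0$ when $V=W=0$. In Appendix A we give a counterexample, and we prove the assertion when $F_h$ and its derivatives have moments of all orders in $\xi$.

The proof in [AKN] works with operators. It uses a Beals type characterization, due to Rondeaux [R], of the operators with symbol in $E$, a composition calculus for these operators, an Egorov expansion to all orders, and trace norm estimates for iterated commutators. None of these is needed here. We cut the symbol into pieces of unit size, and observe each piece in the Galilean frame that moves with it. Changing the frame only translates the potential, so a single weighted $L^2$ estimate applies to all the pieces with the same constant. Summing over the pieces gives Theorem 1.1. One linear Volterra equation then gives both the corrections $u_j$ and the remainder in Theorem 1.2.

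Several ingredients come from earlier work. The Fourier form of the equation for the symbol is standard (see [LP]). Estimates in $H^m$ for this equation, uniform in $h$, are found in Pulvirenti [Pu], Athanassoulis and Paul [AP], and [APPP]; Smith [Sm] uses weighted versions. The hierarchy (1.4) appears in Pezzotti and Pulvirenti [PP] and in [AKN]. Benedikter, Porta, Saffirio and Schlein [BPSS] bound trace norms by weighted Hilbert-Schmidt norms, as we do in Section 2. They, and Lafleche and Saffirio [LS], treat the leading term for rougher potentials, under decay assumptions that data in $E$ need not satisfy.

The decomposition of a symbol into localized pieces is classical (see [BL], and [DS, Chapter 9] for trace class criteria). The closest use of it that we know is by Prouff [Pr], who deduces Egorov's theorem in the Weyl-Hörmander calculus from the propagation of a partition of unity. In that much more general setting, the pieces follow the Hamiltonian flow and are controlled through Beals' theorem. For (1.1), free motion and Gronwall's lemma suffice.

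Section 2 contains the decomposition and the trace norm estimate. Section 3 treats the Moyal bracket with a potential. Theorems 1.1 and 1.2 are proved in Sections 4 and 5.

## 2. Decomposition of symbols and trace class operators.

Let $\Sigma^m$ be the Hilbert space of functions on $\mathbb R^{2n}$ defined by the norm
$$|\varphi|_m^2=\sum_{|\alpha|+|\beta|\le m}\|X^\alpha\partial^\beta\varphi\|_{L^2}^2 .$$
Then $\Sigma^0=L^2$, and these norms define the topology of the Schwartz space $\mathcal S=\bigcap_m\Sigma^m$. We call $X^\alpha\partial^\beta$ a *monomial* of degree $|\alpha|+|\beta|$. For $Z=(z,\zeta)\in\mathbb R^{2n}$, let $\tau_Z\varphi=\varphi(\cdot-Z)$. The function $(1+|X|)^{-n-1}$ is in $L^2(\mathbb R^{2n})$, so the Cauchy-Schwarz inequality gives
$$\|\tau_Z\varphi\|_m=\|\varphi\|_m\le C_m|\varphi|_{m+n+1}.\tag{2.1}$$

**Lemma 2.1.** *Every $u\in E$ can be written, with functions $\varphi_Z\in C_0^\infty(\mathbb R^{2n})$, as*
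$$u=\sum_{Z\in\mathbb Z^{2n}}\tau_Z\varphi_Z,\qquad\text{where}\quad\sum_Z|\varphi_Z|_m\le C_m\|u\|_{m+2n}\quad\text{for all }m.\tag{2.2}$$
*The series converges in $L^2$ and in $E$.*

*Proof.* Fix $\chi\in C_0^\infty$ with $\sum_Z\tau_Z\chi=1$, and set $\varphi_Z=\chi\,\tau_{-Z}u$. Every $\psi\in C_0^\infty(\mathbb R^{2n})$ satisfies $\sup|\psi|\le\|\partial_1\cdots\partial_{2n}\psi\|_{L^1}$. The $\varphi_Z$ are supported in a fixed compact set, so
$$|\varphi_Z|_m\le C\max_{|\beta|\le m}\sup|\partial^\beta\varphi_Z|\le C'\sum_{|\beta|\le m+2n}\int_{Z+\operatorname{supp}\chi}|\partial^\beta u|\,dX .$$
The sets $Z+\operatorname{supp}\chi$ have bounded overlap, which gives (2.2). The convergence follows from (2.1) and (2.2). ∎

We shall use the partial Fourier transform
$$\widetilde u(x,y)=\int_{\mathbb R^n}e^{iy\cdot\xi}u(x,\xi)\,d\xi .$$
It turns $\xi_j$ into $-i\partial_{y_j}$ and $\partial_{\xi_j}$ into $-iy_j$. Formula (1.2) becomes
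$$K\Big(x+\frac{hy}2,\,x-\frac{hy}2\Big)=\widetilde u(x,y).\tag{2.3}$$
Hence $Q_h$ is a bijection from $L^2$ onto $\mathcal L^2$, and
$$\|Q_h(u)\|_{\mathcal L^2}=(2\pi h)^{n/2}\|u\|_{L^2}.\tag{2.4}$$
Also, $Q_h(\tau_Zu)$ is conjugate to $Q_h(u)$ by the unitary operator $f\mapsto e^{i\zeta\cdot x/h}f(x-z)$. Let $q_j=x_j$ and $p_j=-ih\partial_j$ be the position and momentum operators. For $\varphi\in\mathcal S$, (2.3) gives
$$q_jQ_h(\varphi)=Q_h\big((x_j+\tfrac{ih}2\partial_{\xi_j})\varphi\big),\qquad p_jQ_h(\varphi)=Q_h\big((\xi_j-\tfrac{ih}2\partial_{x_j})\varphi\big).\tag{2.5}$$
For the products on the right, $ih/2$ is replaced by $-ih/2$. It follows that $ih[\Delta,Q_h(\varphi)]=Q_h(-2\xi\cdot\nabla_x\varphi)$. Integrating in time and using the density of $\mathcal S$, we get for all $u\in L^2$
$$e^{ith\Delta}Q_h(u)e^{-ith\Delta}=Q_h(\Gamma_tu),\qquad (\Gamma_tu)(x,\xi)=u(x-2t\xi,\xi).\tag{2.6}$$

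**Proposition 2.2.** *If $u\in E$ and $0<h\le1$, then $Q_h(u)$ is trace class, and*
$$\|Q_h(u)\|_{\mathcal L^1}\le C\|u\|_{6n},\qquad \operatorname{Tr}\big(W_xQ_h(u)\big)=(W*u)(x),\tag{2.7}$$
*where $C$ depends only on $n$.*

*Proof.* Let $A=(1+|p|^2)^n(1+|q|^2)^n$. By Plancherel's formula, an operator $f(q)g(p)$ has Hilbert-Schmidt norm $(2\pi h)^{-n/2}\|f\|_{L^2}\|g\|_{L^2}$. Hence $\|A^{-1}\|_{\mathcal L^2}=Ch^{-n/2}$. For $\varphi\in\mathcal S$, (2.4) and (2.5) give $\|AQ_h(\varphi)\|_{\mathcal L^2}\le Ch^{n/2}|\varphi|_{4n}$. Therefore
$$\|Q_h(\tau_Z\varphi)\|_{\mathcal L^1}=\|Q_h(\varphi)\|_{\mathcal L^1}\le\|A^{-1}\|_{\mathcal L^2}\|AQ_h(\varphi)\|_{\mathcal L^2}\le C|\varphi|_{4n}.$$
Summing over the decomposition (2.2) proves the inequality.

If $u\in\mathcal S$, the kernel of $W_xQ_h(u)$ is a Schwartz function. The trace is then its integral over the diagonal, which equals $(W*u)(x)$ by (1.2). Both sides of the identity are continuous on $E$, and $\mathcal S$ is dense in $E$ by Lemma 2.1. ∎

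## 3. The Moyal bracket with a potential.

For $a(x,y)$ in $W^{\infty,\infty}(\mathbb R^{2n})$, define $M(a)$ by $\widetilde{M(a)u}=a\,\widetilde u$. This operator has norm $\sup|a|$ on $L^2$. It commutes with $x_j$ and $\partial_{\xi_j}$, and
$$[\partial_{x_j},M(a)]=M(\partial_{x_j}a),\qquad[\xi_j,M(a)]=-iM(\partial_{y_j}a).$$
Consequently, if $P$ is a monomial of degree at most $m$,
$$\|[P,M(a)]\varphi\|_{L^2}\le C_m\|a\|_{W^{m,\infty}}|\varphi|_{m-1},\qquad|M(a)\varphi|_m\le C_m\|a\|_{W^{m,\infty}}|\varphi|_m,\tag{3.1}$$
with the convention $|\varphi|_{-1}=0$. Since $\widetilde{\tau_Zu}(x,y)=e^{iy\cdot\zeta}\widetilde u(x-z,y)$, we also have
$$M(a)\,\tau_Z=\tau_Z\,M(a_z),\qquad a_z(x,y)=a(x+z,y).\tag{3.2}$$
Apply this to the decomposition (2.2) of a function $u\in E$. The functions $a_z$ and $a$ have the same norms, so (2.1) and (3.1) give
$$\|M(a)u\|_m\le C\sum_Z|M(a_z)\varphi_Z|_{m+n+1}\le C_m\|a\|_{W^{m+n+1,\infty}}\|u\|_{m+3n+1}.\tag{3.3}$$

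We treat the quantum and classical brackets together, using a parameter $\varepsilon\in[0,1]$ which will be either $h$ or $0$. For $\Phi\in B$, let
$$\Theta_\varepsilon(\Phi)=M\Big(\frac{\Phi(x+\varepsilon y/2)-\Phi(x-\varepsilon y/2)}{i\varepsilon}\Big)\quad(\varepsilon>0),\qquad\Theta_0(\Phi)=L_0(\Phi)=\nabla\Phi\cdot\nabla_\xi .$$
By (2.3),
$$\frac1{ih}[\Phi,Q_h(u)]=Q_h\big(\Theta_h(\Phi)u\big),\qquad u\in L^2.\tag{3.4}$$

**Proposition 3.1.** *For all $N\ge0$ and $\varepsilon\in[0,1]$,*
$$\Theta_\varepsilon(\Phi)=\sum_{k<N}\varepsilon^kL_k(\Phi)+\varepsilon^NR_{N,\varepsilon}(\Phi),\qquad R_{N,\varepsilon}(\Phi)=\sum_{|\alpha|=N+1}M(a_\alpha)\,\partial_\xi^\alpha,\tag{3.5}$$
*where $\|a_\alpha\|_{W^{m,\infty}}\le C_{m,N}\|\Phi\|_{W^{m+N+1,\infty}}$. The bilinear maps $(\Phi,u)\mapsto R_{N,\varepsilon}(\Phi)u$ are continuous from $B\times E$ to $E$, uniformly in $\varepsilon$. This applies in particular to $\Theta_\varepsilon=R_{0,\varepsilon}$, and*
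$$\|\Theta_\varepsilon(W*w)\,g\|_m\le C_m\|w\|_0\,\|g\|_{m+3n+2},\qquad w,g\in E.\tag{3.6}$$

*Proof.* Expand $\Phi(x\pm\varepsilon y/2)$ to order $N$ by Taylor's formula, and recall that $y^\alpha$ corresponds to $(i\partial_\xi)^\alpha$. For $\varepsilon>0$ this gives (3.5), with
$$a_\alpha(x,y)=\Big(\frac i2\Big)^N\frac{N+1}{2\,\alpha!}\int_0^1(1-s)^N\Big[\partial^\alpha\Phi\big(x+\tfrac{s\varepsilon y}2\big)+(-1)^N\partial^\alpha\Phi\big(x-\tfrac{s\varepsilon y}2\big)\Big]ds .$$
The same formulas hold trivially for $\varepsilon=0$. Differentiation under the integral gives the bounds on $a_\alpha$. The other assertions follow from (3.3) and from $\|W*w\|_{W^{m,\infty}}\le\|W\|_{W^{m,\infty}}\|w\|_0$. ∎

## 4. The linear equation and proof of Theorem 1.1.

Fix $I=[-T,T]$. Given $\varepsilon\in[0,1]$ and a real potential $\Phi\in C(I,B)$, consider the equation
$$Du=\Theta_\varepsilon(\Phi)u+S.\tag{4.1}$$
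We first define the propagator $U(t,s)$ of the homogeneous equation, without any claim of uniformity in $\varepsilon$.

If $\varepsilon>0$, the substitution $u=\Gamma_tv$ turns (4.1) into
$$v'(t)=\Gamma_{-t}\,\Theta_\varepsilon(\Phi(t))\,\Gamma_t\,v(t)+\Gamma_{-t}S(t).\tag{4.2}$$
The linear changes of variables $\Gamma_t$ form a strongly continuous group on each $\Sigma^m$. By (3.1), equation (4.2) is thus a linear ordinary differential equation in each $\Sigma^m$, with a bounded and strongly continuous coefficient. Picard iteration solves it uniquely.

If $\varepsilon=0$, then $U(t,s)$ is the transport along the flow of the vector field $(2\xi,-\nabla\Phi)$. This field is smooth and globally Lipschitz in $X$, and divergence free. So $U(t,s)$ preserves $C_0^\infty$ and the $L^1$ and $L^2$ norms.

In both cases $U(t,s)$ is bounded on $L^2$. For $\varphi\in C_0^\infty$, the function $U(t,s)\varphi$ is continuous in $(t,s)$ and $C^1$ in $t$, with values in $\mathcal S$. For $u,S\in C(I,E)$, equation (4.1) is equivalent to Duhamel's formula
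$$u(t)=U(t,0)u(0)+\int_0^tU(t,s)S(s)\,ds.\tag{4.3}$$
Here (4.1) is meant in the sense of distributions. Since $E\subset W^{\infty,\infty}(\mathbb R^{2n})$, such a solution is $C^1$ in $(X,t)$ and satisfies (4.1) pointwise.

**Theorem 4.1.** *For every $u\in E$, the map $(t,s)\mapsto U(t,s)u$ is continuous from $I^2$ to $E$, and*
$$\|U(t,s)u\|_m\le C\|u\|_{m+3n+1}.\tag{4.4}$$
*The constant depends only on $m$, $n$, $T$ and a bound for $\sup_I\|\Phi(t)\|_{W^{m+n+2,\infty}}$. In particular it is independent of $\varepsilon$.*

The proof rests on the following energy estimate.

**Lemma 4.2.** *If $\psi\in C^1(I,\mathcal S)$ and $D\psi=\Theta_\varepsilon(\Phi)\psi$, then*
$$|\psi(t)|_m\le e^{C|t-s|}\,|\psi(s)|_m ,$$
*where $C$ depends only on $m$, $n$ and a bound for $\sup_I\|\Phi(t)\|_{W^{m+1,\infty}}$.*

*Proof.* We have $\partial_t\psi=\mathcal A\psi$ with $\mathcal A=-2\xi\cdot\nabla_x+\Theta_\varepsilon(\Phi)$. This operator is skew-symmetric in $L^2$, because $\Theta_\varepsilon(\Phi)$ multiplies $\widetilde\psi$ by a purely imaginary function. For every monomial $P$ of degree at most $m$, it follows that
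$$\frac d{dt}\|P\psi\|_{L^2}^2=2\operatorname{Re}\big\langle[P,\mathcal A]\psi,P\psi\big\rangle .$$
The commutator $[P,\xi\cdot\nabla_x]$ is a linear combination of monomials of degree at most $m$. By (3.5) with $N=0$, we have $\Theta_\varepsilon(\Phi)=\sum_jM(a_j)\partial_{\xi_j}$, with $a_j$ bounded in $W^{m,\infty}$ uniformly in $\varepsilon$. Moreover,
$$[P,M(a_j)\partial_{\xi_j}]=[P,M(a_j)]\,\partial_{\xi_j}+M(a_j)\,[P,\partial_{\xi_j}].$$
Hence (3.1) gives $\|[P,\mathcal A]\psi\|_{L^2}\le C|\psi|_m$. We sum over $P$ and apply Gronwall's lemma. ∎

*Proof of Theorem 4.1.* Decompose $u$ as in (2.2). For $Z=(z,\zeta)$, set $Z(t)=(z+2(t-s)\zeta,\ \zeta)$ and define $\psi_Z$ by
$$U(t,s)\,\tau_Z\varphi_Z=\tau_{Z(t)}\,\psi_Z(t).$$
By the chain rule, the time dependent translation $\tau_{Z(t)}$ commutes with $D$. Together with (3.2), this gives
$$D\psi_Z=\Theta_\varepsilon(\Phi_Z)\psi_Z,\qquad\psi_Z(s)=\varphi_Z,\qquad\Phi_Z(x,t)=\Phi\big(x+z+2(t-s)\zeta,\ t\big).$$
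The potential $\Phi_Z(t)$ has the same norms in $B$ as $\Phi(t)$. Lemma 4.2 therefore applies to $\psi_Z$ with a constant independent of $Z$. By (2.1) and (2.2),
$$\sum_Z\ \sup_{t,s\in I}\|U(t,s)\tau_Z\varphi_Z\|_m\le C\sum_Z|\varphi_Z|_{m+n+1}\le C'\|u\|_{m+3n+1}.$$
So the series $\sum_ZU(t,s)\tau_Z\varphi_Z$ converges in $C(I^2,E)$. Its sum is $U(t,s)u$, because $U(t,s)$ is bounded on $L^2$. ∎

*Proof of Theorem 1.1.* A classical solution satisfies, in $\mathcal L^1$,
$$\rho_h(t)=e^{ith\Delta}\rho_h(0)e^{-ith\Delta}+\frac1{ih}\int_0^te^{i(t-s)h\Delta}\,[V_h(s),\rho_h(s)]\,e^{-i(t-s)h\Delta}\,ds.\tag{4.5}$$
We recall why $\rho_h(t)$ remains a density operator ([BdPF1], [BdPF2]). The adjoint $\rho_h^*$ solves the same nonlinear integral equation, whose nonlinearity is locally Lipschitz on $\mathcal L^1$. So $\rho_h^*=\rho_h$, and $V_h$ is real. By uniqueness for (4.5) with $V_h$ given, $\rho_h(t)$ is the conjugate of $\rho_h(0)$ by the unitary propagator of $-h^2\Delta+V_h(t)$. In particular $\|\rho_h(t)\|_{\mathcal L^1}=1$.

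It follows that $V_h\in C(I,B)$, with
$$\|V_h(t)\|_{W^{m,\infty}}\le\|V\|_{W^{m,\infty}}+\|W\|_{W^{m,\infty}}.\tag{4.6}$$
By (2.4), $u_h\in C(I,L^2)$. By (2.6) and (3.4), equation (4.5) becomes
$$u_h(t)=\Gamma_tF_h+\int_0^t\Gamma_{t-s}\,\Theta_h(V_h(s))\,u_h(s)\,ds .$$
This is the integrated form of (4.2) in $L^2$, with $\varepsilon=h$, $\Phi=V_h$ and $S=0$. Hence $u_h(t)=U(t,0)F_h$, and the theorem follows from Theorem 4.1 and (4.6). ∎

## 5. Proof of Theorem 1.2.

We work on $I=[-T,T]$. By uniqueness, the functions constructed for different values of $T$ agree. In this section, *bounded* means that each norm of $E$, or of $B$, is bounded uniformly in $t\in I$ and in the parameters $h$ and $\varepsilon$.

**Lemma 5.1.** *Let $\varepsilon\in[0,1]$. Let $\Phi\in C(I,B)$ be real and bounded, and let $g,S\in C(I,E)$ be bounded. Then the problem*
$$Dw=\Theta_\varepsilon(\Phi)\,w+\Theta_\varepsilon(W*w)\,g+S,\qquad w(0)=0,\tag{5.1}$$
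*has a unique solution $w\in C(I,E)$, and this solution is bounded.*

*Proof.* By (4.3), the problem is equivalent to $w=w_0+\mathcal Kw$, where
$$w_0(t)=\int_0^tU(t,s)S(s)\,ds,\qquad\mathcal Kw(t)=\int_0^tU(t,s)\,\Theta_\varepsilon\big(W*w(s)\big)g(s)\,ds .$$
By Theorem 4.1, $w_0$ is bounded. By Theorem 4.1 and (3.6), $\mathcal K$ maps $C(I,E)$ into itself, and
$$\|\mathcal Kw(t)\|_m\le C_m\Big|\int_0^t\|w(s)\|_0\,ds\Big|.\tag{5.2}$$
The loss of derivatives in (4.4) falls entirely on $g$. Iterating (5.2), we obtain for $k\ge1$
$$\sup_I\|\mathcal K^kw\|_m\le C_m\,C_0^{k-1}\,\frac{T^k}{k!}\,\sup_I\|w\|_0 .\tag{5.3}$$
Hence $w=\sum_{k\ge0}\mathcal K^kw_0$ is the only solution, and it is bounded. ∎

*Construction of $u_0$.* We use the usual iteration for the Vlasov equation (compare [BH], [D], and [BPSS] for data that change sign). The function $F_h$ is real, since $\rho_h(0)$ is self-adjoint. Set $v_0(t)=F_h$, and define real functions $v_k\in C(I,E)$ by
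$$Dv_{k+1}=\Theta_0(V+W*v_k)\,v_{k+1},\qquad v_{k+1}(0)=F_h .$$
Classical transport preserves the $L^1$ norm, so $\|v_k(t)\|_0=\|F_h\|_0$. The potentials $V+W*v_k$ are therefore bounded uniformly in $k$. By Theorem 4.1, so are the $v_k$. The differences $d_k=v_{k+1}-v_k$ vanish at $t=0$ and satisfy, for $k\ge1$,
$$Dd_k=\Theta_0(V+W*v_k)\,d_k+\Theta_0(W*d_{k-1})\,v_k .$$
As in (5.2), this gives
$$\|d_k(t)\|_m\le C_m\Big|\int_0^t\|d_{k-1}(s)\|_0\,ds\Big| .$$
The $d_k$ thus obey factorial bounds as in (5.3). So $v_k$ converges in $C(I,E)$ to a bounded real solution $u_0$ of the Vlasov equation, with $u_0(0)=F_h$. The same inequality, applied to the difference of two real solutions, gives uniqueness.

*Construction of $u_j$ for $j\ge1$.* Equation (1.4) reads
$$Du_j=\Theta_0(\Phi_0)\,u_j+\Theta_0(W*u_j)\,u_0+S_j,\qquad S_j=\sum_{\substack{k+\ell+r=j\\ \ell,\,r<j}}L_k(\Phi_\ell)\,u_r .$$
If $u_0,\dots,u_{j-1}$ are real and bounded in $C(I,E)$, then so is $S_j$. Lemma 5.1 with $\varepsilon=0$ gives a unique solution $u_j$, which is bounded. It is real by uniqueness. If $j$ is odd, one of the indices $k,\ell,r$ is odd in each term of $S_j$. By induction $S_j=0$, and hence $u_j=0$.

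*End of the proof of Theorem 1.2.* By Theorem 1.1 and (2.7), we have $V_h=V+W*u_h$ and $Du_h=\Theta_h(V_h)u_h$. Set
$$\Psi=V+W*F^{(N)}=\sum_{\ell<N}h^\ell\Phi_\ell .$$
Expand $\Theta_h(\Psi)F^{(N)}$ by (3.5). According to (1.4), the terms of order less than $N$ add up to $DF^{(N)}$. Thus
$$\Theta_h(\Psi)F^{(N)}=DF^{(N)}+h^NS,$$
$$S=R_{N,h}(\Psi)F^{(N)}+\sum_{\substack{k,\,\ell,\,r<N\\ k+\ell+r\ge N}}h^{k+\ell+r-N}L_k(\Phi_\ell)\,u_r .$$
By Proposition 3.1, $S$ is bounded in $C(I,E)$. Now let $w=h^{-N}(u_h-F^{(N)})$. Since $V_h-\Psi=h^N\,W*w$, subtracting the two equations gives
$$Dw=\Theta_h(V_h)\,w+\Theta_h(W*w)\,F^{(N)}+S,\qquad w(0)=0 .$$
By (4.6) and Lemma 5.1 with $\varepsilon=h$, the function $w$ is bounded in $C(I,E)$. This is the estimate of the symbol in (1.6). Finally, Proposition 2.2 gives
$$\big\|\rho_h(t)-Q_h\big(F^{(N)}(t)\big)\big\|_{\mathcal L^1}=h^N\|Q_h(w(t))\|_{\mathcal L^1}\le Ch^N\|w(t)\|_{6n}\le C'h^N ,$$
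which completes the proof. ∎

## Appendix A. Regularity of the coefficients in time.

This appendix is not used in the preceding proofs. Let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and let $E_*\subset E$ be the space defined by the norms
$$\|u\|_{m,r}=\sum_{|\beta|\le m}\|\langle\xi\rangle^r\partial^\beta u\|_{L^1},\qquad m,r\in\mathbb N.$$

**Proposition A.1.** *a) The hypotheses of Theorem 1.1 do not imply that $u_0\in C^2(\mathbb R,L^1)$.*

*b) If in addition $F_h\in E_*$, then every $u_j$ is in $C^\infty(\mathbb R,E_*)$.*

*Proof of a).* Take $V=W=0$. Let $G=c\,e^{-|x|^2}\langle\xi\rangle^{-n-2}$, with $c$ chosen so that $\int G=1$. Let $F_h$ be the convolution on $\mathbb R^{2n}$ of $G$ with $g_h=(\pi h)^{-n}e^{-|X|^2/h}$. Then $\|F_h\|_m\le\|G\|_m$. By (1.2), $Q_h(g_h)$ is the orthogonal projection on the function $e^{-|x|^2/2h}$. Hence
$$Q_h(F_h)=\int G(Z)\,Q_h(\tau_Zg_h)\,dZ$$
is nonnegative and has trace $1$.

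For fixed $h$ we have $F_h=f(x)\kappa(\xi)$, where $f$ is a radial Gaussian, $\kappa\ge c'\langle\xi\rangle^{-n-2}$ with $c'>0$, and $\partial^\beta\kappa=O(\langle\xi\rangle^{-n-2})$ for all $\beta$. Thus $\xi\cdot\nabla_xF_h\in E$, and $t\mapsto\Gamma_tF_h$ is in $C^1(\mathbb R,E)$. By (2.6) and (2.7), $\rho_h(t)=Q_h(\Gamma_tF_h)$ is a classical solution satisfying all the hypotheses.

The Vlasov equation forces $u_0(t)=\Gamma_tF_h$. Its pointwise second time derivative at $t=0$ is $4(\xi\cdot\nabla_x)^2F_h$. The $L^1$ norm of this function is a positive multiple of $\int|\xi|^2\kappa(\xi)\,d\xi=+\infty$.

*Proof of b).* The proofs of (2.1) and (2.2) also give
$$\|\tau_Z\varphi\|_{m,r}\le C\langle\zeta\rangle^r|\varphi|_{m+r+n+1},\qquad\sum_Z\langle\zeta\rangle^r|\varphi_Z|_m\le C\|u\|_{m+2n,r}.$$
In the proof of Theorem 4.1, the second component of $Z(t)$ is the constant $\zeta$. That proof therefore shows that, for $u\in E_*$, the function $U(t,s)u$ is continuous with values in $E_*$, and
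$$\|U(t,s)u\|_{m,r}\le C\|u\|_{m+r+3n+1,\,r}.$$

Take $\varepsilon=0$ and $\Phi=\Phi_0$. Then $u_0(t)=U(t,0)F_h$ is in $C(I,E_*)$. The maps $(\Phi,u)\mapsto L_k(\Phi)u$ are continuous from $B\times E_*$ to $E_*$. So formula (4.3), with the source $L_0(\Phi_j)u_0+S_j$, shows by induction that every $u_j$ is in $C(I,E_*)$.

Finally, $\xi\cdot\nabla_x$ is continuous on $E_*$. If all the $u_j$ are in $C^\nu(I,E_*)$, then all the $\Phi_j$ are in $C^\nu(I,B)$, and (1.4) shows that all the $u_j$ are in $C^{\nu+1}(I,E_*)$. The result follows by induction on $\nu$. ∎

## References

[AKN] L. Amour, M. Khodja, J. Nourrigat, *The semiclassical limit of the time dependent Hartree-Fock equation: the Weyl symbol of the solution*, Anal. PDE **6** (2013), 1649-1674. Statements are quoted from arXiv:1112.6185.

[AP] A. Athanassoulis, T. Paul, *Strong phase-space semiclassical asymptotics*, SIAM J. Math. Anal. **43** (2011), 2116-2149.

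[APPP] A. Athanassoulis, T. Paul, F. Pezzotti, M. Pulvirenti, *Strong semiclassical approximation of Wigner functions for the Hartree dynamics*, Rend. Lincei Mat. Appl. **22** (2011), 525-552.

[BGGM] C. Bardos, F. Golse, A. D. Gottlieb, N. J. Mauser, *Mean field dynamics of fermions and the time-dependent Hartree-Fock equation*, J. Math. Pures Appl. **82** (2003), 665-683.

[BPSS] N. Benedikter, M. Porta, C. Saffirio, B. Schlein, *From the Hartree dynamics to the Vlasov equation*, Arch. Ration. Mech. Anal. **221** (2016), 273-334.

[BL] J.-M. Bony, N. Lerner, *Quantification asymptotique et microlocalisations d'ordre supérieur I*, Ann. Sci. École Norm. Sup. **22** (1989), 377-433.

[BdPF1] A. Bove, G. Da Prato, G. Fano, *An existence proof for the Hartree-Fock time-dependent problem with bounded two-body interaction*, Comm. Math. Phys. **37** (1974), 183-191.

[BdPF2] A. Bove, G. Da Prato, G. Fano, *On the Hartree-Fock time-dependent problem*, Comm. Math. Phys. **49** (1976), 25-33.

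[BH] W. Braun, K. Hepp, *The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles*, Comm. Math. Phys. **56** (1977), 101-113.

[DS] M. Dimassi, J. Sjöstrand, *Spectral asymptotics in the semi-classical limit*, London Math. Soc. Lecture Note Series **268**, Cambridge University Press, 1999.

[D] R. L. Dobrushin, *Vlasov equations*, Funct. Anal. Appl. **13** (1979), 115-123.

[LS] L. Lafleche, C. Saffirio, *Strong semiclassical limit from Hartree and Hartree-Fock to Vlasov-Poisson equation*, arXiv:2003.02926.

[LP] P.-L. Lions, T. Paul, *Sur les mesures de Wigner*, Rev. Mat. Iberoamericana **9** (1993), 553-618.

[PP] F. Pezzotti, M. Pulvirenti, *Mean-field limit and semiclassical expansion of a quantum particle system*, Ann. Henri Poincaré **10** (2009), 145-187.

[Pr] A. Prouff, *Egorov's theorem in the Weyl-Hörmander calculus*, arXiv:2412.04320.

[Pu] M. Pulvirenti, *Semiclassical expansion of Wigner functions*, J. Math. Phys. **47** (2006), 052103.

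[R] C. Rondeaux, *Classes de Schatten d'opérateurs pseudo-différentiels*, Ann. Sci. École Norm. Sup. **17** (1984), 67-81.

[Sm] M. Smith, *The semiclassical limit from Hartree to Vlasov at positive density: strong uniform-in-time convergence and scattering*, arXiv:2607.22490.

[Sp] H. Spohn, *Kinetic equations from Hamiltonian dynamics: Markovian limits*, Rev. Mod. Phys. **52** (1980), 569-615.
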